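\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ricf}{\overline{\mathrm{Ric}}_f}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bl}{\overline{\Delta}_f}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Complete $f$-minimal surfaces of finite genus]{Properness and compactness for complete $f$-minimal surfaces of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^3,\bar g,e^{-f}d\mu)$ be complete, with Bakry-\'Emery Ricci curvature at least $k>0$. We prove that a complete embedded $f$-minimal surface of finite genus $g$ in $M$ is properly embedded and has weighted area at most $C(g+1)$, where $C$ depends only on the ambient space. Hence the complete embedded $f$-minimal surfaces of genus at most $g$ form a smoothly compact space. This removes the weighted area hypothesis from the compactness theorem of Cheng, Mejia and Zhou. We also prove that $M$ contains no complete embedded $L_f$-stable surface, whatever its area or topology.
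\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma$ in a smooth metric measure space $(M,\bar g,e^{-f}d\mu)$ is $f$-minimal if its mean curvature satisfies $H=\langle\bn f,\nu\rangle$. The basic examples are minimal hypersurfaces, where $f$ is constant, and self-shrinkers, where $M=\R^{n+1}$ and $f=|x|^2/4$. Colding and Minicozzi \cite{CM1} proved smooth compactness for embedded self-shrinkers in $\R^3$ with bounded genus and bounded area ratios. Cheng, Mejia and Zhou extended this to all spaces on which $\Ricf=\overline{\mathrm{Ric}}+\bn^2f$ has a positive lower bound.

\begin{theorem}[\cite{CMZ}]\label{cmz}
Let $(M^3,\bar g,e^{-f}d\mu)$ be complete with $\Ricf\ge k>0$. For any $g\ge0$ and $V>0$, the space of complete embedded $f$-minimal surfaces without boundary, of genus at most $g$ and with $\int_\Sigma e^{-f}d\sigma\le V$, is compact under smooth convergence on compact sets.
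\end{theorem}

The theorem of Choi and Schoen \cite{CS} for closed minimal surfaces needs no area bound, because the eigenvalue estimate of Choi and Wang \cite{CW} supplies one. That method was carried over to closed $f$-minimal surfaces in a closed manifold by Li and Wei \cite{LW}, and to closed surfaces of bounded diameter in certain noncompact manifolds in \cite{DX,CMZ2}. The eigenvalue estimate is also known for properly embedded self-shrinkers \cite{BT} and, within the class of Ricci shrinkers, for properly embedded $f$-minimal hypersurfaces \cite{CZ}.

All of these results concern proper surfaces. In Theorem \ref{cmz}, properness is itself a consequence of the area bound. Without that bound one faces a problem of Calabi-Yau type. For complete embedded minimal surfaces in $\R^3$, properness was proved by Colding and Minicozzi \cite{CM2} for finite topology, and by Meeks, P\'erez and Ros \cite{MPR5} for finite genus and countably many ends. See \cite{MR,MP} for other ambient manifolds.

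We prove that the area hypothesis in Theorem \ref{cmz} can be deleted.

\begin{theorem}\label{main}
Let $(M^3,\bar g,e^{-f}d\mu)$ be complete with $\Ricf\ge k>0$. There is a constant $C$, depending only on this space, such that every complete embedded $f$-minimal surface $\Sigma\subset M$ without boundary and of finite genus $g$ is properly embedded and satisfies
\[
\int_\Sigma e^{-f}d\sigma\le C(g+1).
\]
Consequently, for each $g\ge0$, the space of complete embedded $f$-minimal surfaces $\Sigma\subset M$ with
\begin{itemize}
\item genus at most $g$,
\item $\partial\Sigma=\emptyset$
\end{itemize}
is compact under smooth convergence on compact sets.
\end{theorem}

Here surfaces are connected, \emph{embedded} means injectively immersed, and \emph{complete} refers to the induced metric. The genus of a nonorientable surface is its number of cross-caps. Nothing is assumed about the ends of $\Sigma$, or about $f$ and the sectional curvature of $M$ at infinity. Compactness fails without a genus bound, as Lawson's surfaces in $\mathbb S^3$ show. It also fails for $k=0$, as shrinking catenoids in $\R^3$ show.

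The proof uses two further results. The first removes, for embedded surfaces, the area hypothesis from the non-existence theorem of \cite{CMZ}. That hypothesis was weakened to a growth condition in \cite{IR}, and removed for self-shrinkers in $\R^3$ in \cite{ASZ}.

\begin{theorem}\label{stable}
If $(M^3,\bar g,e^{-f}d\mu)$ is complete with $\Ricf\ge k>0$, then $M$ contains no complete embedded $f$-minimal surface without boundary whose two-sided cover is $L_f$-stable.
\end{theorem}

The second holds in all dimensions. In \cite{CMZ}, the passage from properness to finite weighted volume is made for Ricci shrinkers with convex potential.

\begin{theorem}\label{volume}
If $(M^{n+1},\bar g,e^{-f}d\mu)$ is complete with $\Ricf\ge k>0$, then a complete immersed $f$-minimal hypersurface is properly immersed if and only if it has finite weighted volume.
\end{theorem}

Several ideas are borrowed. The slow growth of the distance between two sheets, the fact that a limit sheet of genus zero has at most two singular points, and the use of stable barriers and flux come from Colding and Minicozzi \cite{CM3} and Meeks, P\'erez and Ros \cite{MPR4,MPR5}. The induction on scales in Section \ref{sec-proper} imitates Perelman's canonical neighborhood argument \cite{P}. The calibration in Lemma \ref{multiple} is a linear form of the one in \cite{MPR0}. The eigenvalue estimate in Section \ref{sec-compact} adapts \cite{CW,BT}.

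Section \ref{sec-prelim} fixes notation and lists the results that we quote. We prove Theorem \ref{volume} in Section \ref{sec-volume} and Theorem \ref{stable} in Section \ref{sec-stable}. Properness is proved in Section \ref{sec-proper}, and the proof of Theorem \ref{main} is completed in Section \ref{sec-compact}. The Appendix contains a half-space theorem needed in Section \ref{sec-proper}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $(M^{n+1},\bar g,e^{-f}d\mu)$ is connected and complete, with $\Ricf\ge k>0$. Ambient quantities carry a bar, and $d\sigma_f=e^{-f}d\sigma$. The weighted volume of $M$ is finite \cite{Mo}. We write $m$ for the probability measure proportional to $e^{-f}d\mu$, and $\|\cdot\|$ for the norm of $L^2(m)$. A \emph{cutoff sequence} is a sequence in $C_c^\infty(M)$, with values in $[0,1]$, that equals $1$ on an exhaustion and whose gradients tend uniformly to zero.

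For a unit vector $\nu$ put $\T\phi=\bl\phi-\bn^2\phi(\nu,\nu)$. On an $f$-minimal hypersurface with unit normal $\nu$ we have $\Delta_f\phi=\T\phi$. For compactly supported $\phi\in W^{2,2}$, Bochner's formula gives
\begin{equation}\label{bochner}
\|\bn^2\phi\|^2+k\|\bn\phi\|^2\le\|\bl\phi\|^2 .
\end{equation}

The stability operator is $L_f=\Delta_f+q$, where $q=|A|^2+\Ricf(\nu,\nu)$. We call a surface \emph{stable} if its unit normal bundle is $L_f$-stable. An $f$-minimal surface is minimal for $e^{-f}\bar g$, so local theorems on minimal surfaces apply to it. The difference of two disjoint $f$-minimal graphs satisfies Harnack's inequality. As the graphs come together, its normalization subconverges to a positive solution of $L_fu=0$.

A \emph{lamination} is a closed set that is a disjoint union of complete embedded $f$-minimal surfaces, with $|A|$ locally bounded. Suppose that one plaque of a lamination of $M$ is the normal graph of $u>0$ over another. Then $L_fu=O(u^2)$ by the Harnack and Schauder estimates. So for each compact set $K$ there are $u_K,C_K>0$ such that, over $K$,
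\begin{equation}\label{gap}
|\nabla u|\le C_Ku\quad\text{and}\quad\Delta_fu\le-\tfrac k2u\qquad\text{wherever }u\le2u_K .
\end{equation}

An \emph{accumulation point} of a surface is an ambient limit of a sequence that leaves every compact subset of the surface. We use the following known results.

\begin{itemize}
\item[(Q1)] A minimal lamination of a punctured ball in a Riemannian $3$-manifold extends across the puncture $p$ if $|A|\le C/\dist(\cdot,p)$ \cite{MPR1}.
\item[(Q2)] On a stable surface, $|A|$ is locally bounded by a constant over the intrinsic distance to the boundary \cite{S}. A stable minimal surface in $\R^3$ that is complete, or complete outside one point, lies in a plane \cite{FS,MPR1}. A complete stable minimal surface in $\R^3$ with compact boundary has finite total curvature, hence is proper \cite{F}.
\item[(Q3)] The nonflat properly embedded minimal surfaces of genus zero in $\R^3$ are the catenoid, the helicoid and the Riemann examples \cite{MPR2}. Two properly immersed minimal surfaces in $\R^3$ meet unless they are parallel planes \cite{HM}.
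\item[(Q4)] Let $W\subset\R^3$ be finite, and let $S$ be a connected nonflat embedded minimal surface of finite genus. If the injectivity radius of $S$ is bounded below over each compact subset of $\R^3\setminus W$, then $S$ has no accumulation point outside $W$. This is \cite[Theorem 1.4, item 6]{MPR4} for a constant sequence.
\item[(Q5)] Let $\Sigma_j\subset B_{R_j}\subset\R^3$, $R_j\to\infty$, be compact embedded minimal planar domains with $\partial\Sigma_j\subset\partial B_{R_j}$. Assume that their injectivity radius is at least $1/2$ at distance more than $1$ from the boundary, and that each has a geodesic loop of length $2$ at the origin. Then a subsequence converges either with multiplicity one to a catenoid or a Riemann example, or to a foliation of $\R^3$ by planes with two double spiral staircases. In both cases, for each $C$, the sets $\Sigma_j\cap B_C$ have bounded intrinsic diameter in $\Sigma_j$. See \cite[Theorem 0.9]{CM3} and \cite[Theorem 1.4]{MPR4} for the convergence, and the chord-arc bounds \cite[Proposition 1.1]{CM2} and \cite[Theorem 1.1]{MPR3} for the diameter.
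\end{itemize}

The next lemma uses no curvature assumption.

\begin{lemma}\label{multiple}
Let $\Lambda$ be a connected two-sided $f$-minimal surface and $S\to\Lambda$ a covering, possibly disconnected. Let $(\bar g_i,f_i)\to(\bar g,f)$ smoothly. Let $h_i\to0$ be functions on an exhaustion of $S$ whose normal graphs are $f_i$-minimal for $\bar g_i$. Assume that any two local branches of $h_i$ over $\Lambda$ are identical or nowhere equal, and that $h_i$ takes different values at two fixed points of one fiber. Then $\Lambda$ is $L_f$-stable.
\end{lemma}

\begin{proof}
Fix a connected domain $D\Subset\Lambda$ containing the image of that fiber. Call a family of local functions on $D$ \emph{ordered} if it is closed under continuation along paths and any two members are identical or nowhere equal.

\emph{Step 1. If $D$ carries an ordered family of positive solutions of $L_fv=0$, then $D$ is stable.} By Harnack's inequality we may assume that the union of the graphs is closed in $D\times(0,\infty)$. If the values over a point are bounded above, or bounded away from zero, then the supremum or the infimum is a single-valued positive solution, and we are done.

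Otherwise add the convex combinations of consecutive members. The graphs then foliate $D\times(0,\infty)$. Let $X(y,z)$ be the gradient at $y$ of the member through $(y,z)$. By the Harnack and Schauder estimates, $X$ is locally Lipschitz and $X=O(z)$. Almost everywhere,
\[
\operatorname{div}_fX+\langle X,\partial_zX\rangle+qz=0 .
\]
So the field $(2X,|X|^2+qz^2)$ is divergence free for $d\sigma_f\,dz$. Let $\psi\ge0$ have compact support, and integrate over $\{0<z<\psi\}$. With $X$ evaluated at $z=\psi$, we get
\[
\int q\psi^2d\sigma_f=\int\big(2\langle X,\nabla\psi\rangle-|X|^2\big)d\sigma_f\le\int|\nabla\psi|^2d\sigma_f .
\]

\emph{Step 2. Construction of such a family.} Continuing $h_i$ from the two given points yields functions $h_i^1,h_i^2$ on the universal cover of $D$. Let $\delta_i>0$ be the largest value, at a base point, of $|h_i^2-h_i^1|$ and $|h_i^1\circ\gamma-h_i^1|$, where $\gamma$ runs over finitely many generators of $\pi_1(D)$. By Harnack's inequality, each $h_i^a\circ\gamma-h_i^1$ with $\gamma\in\pi_1(D)$ is $O(\delta_i)$ on compact sets.

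Glue branches of $h_i^1$ by a partition of unity to get a function $\bar h_i$ on $D$. The functions $(h_i^a\circ\gamma-\bar h_i)/\delta_i$ subconverge to an ordered family, with at least two members, of solutions of one equation $L_fv=b$.

If this family is bounded above over a point, its supremum $v^*$ is a single-valued solution. The nonzero differences $v^*-v$ then form the required family. Otherwise choose members $v_j$ with $v_j(y_0)\to\infty$. The continuations of $v_j/v_j(y_0)$ subconverge to the required family, by Harnack's inequality for $v_j-v_1$.
\end{proof}

\section{Properness and finite weighted volume of $f$-minimal hypersurfaces}\label{sec-volume}

In this section $n$ is arbitrary. We prove a statement about measures, which we will apply both to hypersurfaces and to laminations. A measure on the unit tangent bundle and its projection to $M$ are denoted by the same letter.

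\begin{prop}\label{measure}
Let $\mm$ be a Radon measure on the unit tangent bundle of $M$ such that $\mm(B_t(x))\le Ct^n$ for $t\le1$, with $C$ locally bounded in $x$. Let $\kappa\ge0$ be a bounded Borel function with
\begin{equation}\label{super}
\int(\T\phi+\kappa\phi)\,d\mm\le0\qquad\text{for all }0\le\phi\in C_c^\infty(M).
\end{equation}
Then $\mm(M)<\infty$, $\kappa=0$ almost everywhere, and for all $0\le h\in C_c^\infty(M)$,
\begin{equation}\label{tight}
\int h\,d\mm\ge\mm(M)\Big(\int h\,dm-k^{-1/2}\|\bn h\|\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix a smooth proper function $\varrho\ge0$ with $|\bn\varrho|\le1$, and numbers $c,R>0$. In Steps 1 and 2 constants may depend on $c$ and $R$.

\emph{Step 1. Smoothing.} Let $\zeta$ be a radial mollifier. For $\phi$ supported in $\{\varrho\le R\}$ and small $\eps$ put
\[
\phi_\eps(x)=\int_{T_xM}\phi(\exp_x\eps v)\zeta(v)\,dv .
\]
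Define densities $\beta,\beta'$ by $\int\phi\beta\,dm=\int\phi_\eps\,d\mm$ and $\int\phi\beta'dm=\int\phi_\eps\kappa\,d\mm$. The growth bound gives $\beta\le C/\eps$ on $\{\varrho\le R\}$, so $\beta$ has $L^2$ norm $O(\eps^{-1/2})$ there.

Let $v(t)$ be parallel along a geodesic $\gamma(t)$. The velocity of the curve $\exp_{\gamma(t)}\eps v(t)$ is the parallel translate of $\gamma'$ up to $O(\eps^2)$, and its acceleration is $O(\eps)$. Therefore \eqref{super}, applied to $\phi_\eps$, gives
\begin{equation}\label{smoothed}
\int\beta\big(\bl\phi-|\bn^2\phi|\big)dm+\int\beta'\phi\,dm\le C\eps^{3/2}\|\bn^2\phi\|+C\eps^{1/2}\|\bn\phi\|
\end{equation}
for all $0\le\phi\in W^{2,2}(M)$ supported in $\{\varrho\le R\}$.

\emph{Step 2. An obstacle problem.} On $\Omega=\{\varrho<R\}$ let $V=4(R-\varrho)^{-2}$, so that $|\bn V|\le V^{3/2}$. Let $\phi$ minimize
\[
\int_\Omega\Big(\tfrac12|\bn\phi|^2+\tfrac12V\phi^2+(\beta-c)\phi\Big)dm
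\]
among the nonnegative functions in $H^1_0(\Omega)$. By the theory of the obstacle problem \cite{KS}, $\phi\in W^{2,2}_{loc}(\Omega)$ and
\begin{equation}\label{obstacle}
\bl\phi\le\beta-c+V\phi\ \text{ in }\Omega,\qquad\text{with equality on }O=\{\phi>0\}.
\end{equation}
Also $\bn^2\phi=0$ almost everywhere outside $O$.

The variations $\phi(1\pm t\min(V,j))$ are admissible. Use them together with $|\phi\langle\bn V,\bn\phi\rangle|\le\frac12V|\bn\phi|^2+\frac12V^2\phi^2$, and let $j\to\infty$. This gives
\begin{equation}\label{hardy}
\int\big(V|\bn\phi|^2+V^2\phi^2\big)dm\le2c\int V\phi\,dm\le4c^2 .
\end{equation}
By \eqref{hardy}, cutting off $\phi$ at distance $\delta$ from the level $\varrho=R$ changes $\bl\phi$ by $o(1)$ in $L^2$ as $\delta\to0$. So by \eqref{bochner} the extension of $\phi$ by zero lies in $W^{2,2}(M)$. Moreover $\|\bn^2\phi\|=O(\eps^{-1/2})$ and $\|\bn\phi\|=O(1)$. Hence the right side of \eqref{smoothed} tends to zero with $\eps$.

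On $O$ we use $2\beta|\bn^2\phi|\le\beta^2+|\bn^2\phi|^2$. Then \eqref{smoothed} and \eqref{bochner} give
\[
k\|\bn\phi\|^2+2\int\beta'\phi\,dm\le\int_O(\beta-\bl\phi)^2dm+o(1).
\]
By \eqref{obstacle} and \eqref{hardy}, the integral on the right equals $\int_O(c-V\phi)^2dm\le c^2$.

\emph{Step 3. The limit $R\to\infty$.} Choose $\eps=\eps(R)\to0$ so that
\begin{equation}\label{key}
k\|\bn\phi\|^2+2\int\beta'\phi\,dm\le c^2+o(1).
\end{equation}
Let $a_R$ be the mean of $\phi$ on a fixed ball. Then $\phi-a_R$ is bounded in $H^1_{loc}$. Let $0\le h\in C_c^\infty(M)$.

If $a_R$ is bounded along a subsequence, then $V\phi\to0$ in $L^1_{loc}$. Testing \eqref{obstacle} with $h$ gives
\begin{equation}\label{first}
\int h\,d\mm\ge c\Big(\int h\,dm-k^{-1/2}\|\bn h\|\Big).
\end{equation}

Otherwise $\theta=\phi/a_R\to1$ in $H^1_{loc}$. The measures $\beta\,dm$ satisfy the growth bound of the proposition, locally uniformly in $\eps$. By the Meyers-Ziemer trace inequality \cite[Section 5.12]{Z}, it follows that $\int\beta h|\theta-1|\,dm\to0$. Testing the equality in \eqref{obstacle} with $h\theta$ gives
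\[
\int h\,d\mm\le c\int h\,dm+ck^{-1/2}\|\bn h\| .
\]
A cutoff sequence now yields $\mm(M)\le c$. Dividing \eqref{key} by $a_R$ shows that $\kappa=0$ almost everywhere.

Thus \eqref{first} holds for every $c<\mm(M)$. Choose $h$ for which the bracket in \eqref{first} is positive. This shows that $\mm(M)<\infty$, and \eqref{tight} follows. For large $c$ the inequality \eqref{first} fails for this $h$. So the second case occurs, and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
If $\Sigma$ is properly immersed, Proposition \ref{measure} applies to $\mm=\sigma_f$ with $\kappa=0$. The converse is \cite[Proposition 3]{CMZ}.
\end{proof}

\section{Non-existence of embedded $L_f$-stable $f$-minimal surfaces}\label{sec-stable}

From now on $n=2$.

\begin{prop}\label{leaf}
Every nonempty lamination $\mathcal L$ of $M$ has a properly embedded leaf.
\end{prop}

\begin{proof}
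First, all leaves meet one fixed ball (compare \cite[Corollary 2]{CMZ}). Indeed, the closure of a leaf has a point nearest to a base point $o$, at distance $d$ say. There the distance from $o$ has $\Delta_f\ge0$ along the leaf, in the barrier sense. If $d\ge1$, the weighted Laplacian comparison bounds the same quantity above by $C-kd$. So $d$ is bounded. Let $K_0$ be a closed ball about $o$ whose radius exceeds this bound by $2$.

Next, $\mathcal L\ne M$. Otherwise choose finitely many closely spaced plaques in a flow box, and let $u_j$ be the height of the next chosen plaque over the $j$-th. By \eqref{gap}, $\int u_j(\T\phi+\frac k2\phi)\,d\sigma_f\le0$ for $\phi\ge0$ supported in the box. As the spacing tends to zero, $\sum u_j\,d\sigma_f\to e^{-f}d\mu$. With a partition of unity we obtain \eqref{super} for $\mm=m$ and $\kappa=k/2$. This contradicts Proposition \ref{measure}.

So some leaf borders on the complement of $\mathcal L$. Let $\Lambda$ be the corresponding component of its unit normal bundle. For a point of $\Lambda$ let $u$ be the first time at which the normal geodesic meets $\mathcal L$ again. By Harnack's inequality, $u>0$ on all of $\Lambda$, and $u$ is smooth and satisfies \eqref{gap} where it is small. Suppose that this leaf is not proper. Then $\Lambda$ has infinite area over some compact set.

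Put $\psi=\min(u,\eps)$. The gaps in a flow box are disjoint, so $\psi$ is integrable over each compact set $K\subset M$. For small $\eps$ we have, over $K$,
\[
|\nabla\psi|\le C_K\psi,\qquad\Delta_f\psi\le-\tfrac k2\psi\,1_{\{u<\eps\}}\quad\text{weakly}.
\]
By compactness of $\mathcal L\cap K$, each point of $\Lambda$ over $K$ is at bounded intrinsic distance from an intrinsic unit ball lying over $K_0$. The gradient bound and Fubini's theorem then give
\[
\int_{\Lambda\cap K}\psi\,d\sigma_f\le C_KZ_\eps,\qquad\text{where }Z_\eps=\int_{\Lambda\cap K_0}\psi\,d\sigma_f .
\]
Since the area is infinite, $Z_\eps/\eps\to\infty$ as $\eps\to0$.

Along a subsequence, the measures $Z_\eps^{-1}\psi\,d\sigma_f$ converge to a Radon measure $\mm\ne0$ on $\mathcal L$. Their restrictions to $\{u<\eps\}$ converge to $\kappa_0\mm$, with $0\le\kappa_0\le1$. The gradient bound, applied on each plaque, gives $\mm(B_t)\le Ct^2$ locally. Integrate the inequality for $\Delta_f\psi$ against $0\le\phi\in C_c^\infty(M)$. Intrinsic cutoffs on $\Lambda$ justify this, since $\psi$ and $\nabla\psi$ are integrable over the support of $\phi$. In the limit we get \eqref{super} with $\kappa=k\kappa_0/2$. By Proposition \ref{measure}, $\mm$ is finite and $\kappa_0=0$.

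Now fix $\phi\in C_c^\infty(M)$, with support $K$. Choose $\chi$ with values in $[0,1]$, equal to $1$ on $[\eps,u_K/2]$ and to $0$ outside $[\eps/2,u_K]$, with $|t\chi'(t)|\le2$. The function $\xi=\phi\,\chi(u)$ has compact support in $\Lambda$. Since $u$ is a positive supersolution there,
\[
\tfrac k2\int\xi^2d\sigma_f\le\int|\nabla\xi|^2d\sigma_f .
\]
Multiply by $\eps/Z_\eps$. The set $\{u<\eps\}$ contributes $o(1)$ because $\kappa_0=0$. The set $\{u\ge u_K/2\}$ has finite area over $K$, so it contributes $o(1)$ because $Z_\eps/\eps\to\infty$. Hence
\[
\tfrac k2\int\phi^2d\mm\le\int|\bn\phi|^2d\mm .
\]
A cutoff sequence gives $\mm=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\Sigma$ be such a surface. By (Q2) its closure is a lamination, which has a proper leaf $\Lambda$. If $\Lambda\ne\Sigma$, then pieces of $\Sigma$ are graphs over an exhaustion of the universal cover of $\Lambda$. They converge to $\Lambda$ and are disjoint from it, so Lemma \ref{multiple} applies. Thus $\Lambda$ is stable in either case. It has finite weighted area by Theorem \ref{volume}. Since $q\ge k$, a cutoff sequence violates the stability inequality.
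\end{proof}

\section{Properness of complete $f$-minimal surfaces of finite genus}\label{sec-proper}

\begin{theorem}\label{proper}
A complete embedded $f$-minimal surface of finite genus in $M$ is properly embedded.
\end{theorem}

We will show that an accumulation point would lie on a complete stable surface. The curvature assumption on $M$ is used only at the very end. Below, $d$ denotes intrinsic distance and $B^\Sigma_t$ an intrinsic ball.

\subsection{Models and good points}

On an embedded $f$-minimal surface $\Sigma$ define
\[
r(x)=\inf_{y\in\Sigma}\big(d(x,y)+|A(y)|^{-1}\big)\in(0,\infty].
\]
This is the largest $1$-Lipschitz function with $|A|\le1/r$. A \emph{core} is a point where $|A|r=1$. A \emph{ray} from $x$ is a geodesic from $x$ to a core along which $r$ decreases with unit speed. We parametrize rays by the value of $r$.

We consider only surfaces on which $\min(r,1)^{-2}\bar g$ is complete and every point with $r<\infty$ has a ray. All complete surfaces are of this kind.

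We say that $(\Sigma_i,x_i)$ \emph{converges} to $(S,x)$ if there are local diffeomorphisms from an exhaustion of $S$ into $\Sigma_i$, taking $x$ to $x_i$, along which the immersions and the functions $r$ converge. If $r(x_i)$ is bounded below, a subsequence converges to a limit on which $\min(r,1)^{-2}\bar g$ is complete. The limit function $r$ is part of the data of $S$, and need not be given by the formula above.

\begin{definition}
A \emph{classical model} is a catenoid, a helicoid or a Riemann example, with its own function $r$. A \emph{flat model} is a connected surface $S$ immersed in a plane of $\R^3$, with a $1$-Lipschitz function $r>0$, such that $\min(r,1)^{-2}\bar g$ is complete and $r\ge\dist(\cdot,F)$ for some subset $F$ of the plane with at most two points. We allow $F=\emptyset$ and $r=\infty$.
\end{definition}

In a flat model, every planar path that avoids $F$ can be lifted from any initial point.

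\begin{lemma}\label{models}
Up to rigid motions, every sequence of pointed models with $r(x_i)\ge1$ has a subsequence that converges to a model.
\end{lemma}

\begin{proof}
This is clear for flat models, catenoids and helicoids. The Riemann examples have Gauss map $z$ and height differential a multiple of $dz/w$ on the curve $w^2=z(z-\lambda)(\lambda z+1)$, $\lambda>0$; see \cite{MPR2}. Normalize them by $\max|A|=1$. If $r(x_i)$ is then bounded, the limit is classical. Suppose that $r(x_i)\to\infty$, and rescale by $r(x_i)$.

If $\lambda$ stays in a compact subset of $(0,\infty)$, then $x_i$ lies far out on a planar end. The limit is a flat model in which $F$ is one point.

If $\lambda\to0$ or $\lambda\to\infty$, let $b$ be the small branch point $\lambda$ or $-1/\lambda$. On $\{|z|<\delta\}$ use the coordinate $v=(1-b/z)^{1/2}$. By the Weierstrass formula, the horizontal position is $v/b$ to leading order, up to a similarity of bounded ratio. So this part is a nearly horizontal graph, possibly multivalued with bounded period, over the plane minus two disks of bounded radius. On it $|A|$ decays like the inverse square of the distance to these disks. The same holds on $\{|z|>1/\delta\}$, and the remaining part converges to a piece of a catenoid or helicoid. After rescaling, the two disks become at most two points.
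\end{proof}

\begin{definition}
A point $x\in\Sigma$ with $r(x)<\infty$ is \emph{$\eps$-good} if the following holds in normal coordinates, scaled so that $r(x)=1$. There are a pointed model $(S,x_0)$ with $r(x_0)=1$ and a local diffeomorphism into $\Sigma$ taking $x_0$ to $x$. It is defined at all points joined to $x_0$ by a path in $\{r\ge\eps\}$ of length at most $1/\eps$. Under it the immersions differ by at most $\eps$ in $C^2$, and the functions $r$ differ by at most $\eps$.

A region of $\Sigma$ is \emph{$(\rho,\eps)$-controlled} if its points with $r\le\rho/\eps$ are $\eps$-good and if, at scale $\rho/\eps$, the ambient metric and $df$ are $\eps$-close in $C^3$ to the Euclidean metric and to zero.
\end{definition}

In a controlled region we write $s=\min(r,\rho)$. Lemma \ref{models} gives the following principle, which we use repeatedly. \emph{If $\eps_i\to0$ and we rescale at $x_i$ by a length that is at most a constant times $s(x_i)$, then a subsequence converges to a model.}

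\subsection{Thin pairs}

In this subsection all points lie in a $(\rho,\eps)$-controlled region, and $\eps$ is less than a universal constant $\eps_0$. This constant is decreased as the lemmas require. All other constants are universal too.

A \emph{pair} consists of two points $x$ and $y=\exp_x(h\nu)$ of $\Sigma$, where $\nu$ is a unit normal at $x$ and $h>0$ is the \emph{height}. It is \emph{$\eta$-thin at scale $w$} if
\[
s(x)\ge w,\qquad s(y)\ge w/400,\qquad h\le\eta w .
\]
For small $\eta$, small intrinsic disks about $x$ and $y$ are then disjoint graphs, because $\Sigma$ is embedded. A \emph{track} is a continuous path of pairs.

\begin{lemma}\label{follow}
There are $C_0\ge1$ and $\eta_0>0$ with the following property. Let $(x,y)$ be $\eta_0$-thin at scale $w$, with height $h$. Then $|A|\le1/(10w)$ on $B^\Sigma_{w/10}(x)$. For every $\hat x$ in this ball there is a track $(x_t,y_t)$, $0\le t\le1$, starting at $(x,y)$, of length at most $C_0w$ and height at most $C_0h$, such that
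\[
x_t\in B^\Sigma_{w/5}(x),\quad s(y_t)\ge\frac w{C_0},\quad d(x_1,\hat x)\le\frac w{100},\quad s(y_1)\ge\frac w{200}.
\]
\end{lemma}

\begin{proof}
Take a sequence with $w=1$ and $\eps,\eta\to0$. The limits at $x$ and $y$ are models, and by the maximum principle they share an open piece. If one is classical, they are the same surface. The normalized heights then converge to a positive Jacobi field on its universal cover, contrary to (Q2). So both models are flat.

Let $F$ be the set belonging to the model at $y$. Some point within $1/100$ of $\hat x$ has distance more than $1/200$ from $F$. Join the base point to it by a path of bounded length in the disk of radius $1/6$. Choose the path to keep a definite distance from $F$ once it leaves the $1/800$-neighborhood of its start. Along the lift of this path, $r$ has a universal lower bound. This gives the track, and Harnack's inequality bounds the heights.
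\end{proof}

By iterating Lemma \ref{follow}, a thin pair can \emph{follow} a path $\beta$ with \emph{width} $w\le s(\beta)/2$. Each step advances by $w/20$, and $w$ may change by a factor of at most $2$ from one step to the next. We may also double or halve $w$ without advancing. The process continues as long as the height is at most $\eta_0w$.

\begin{lemma}\label{growth}
There are $C,R,\eta_1>0$ such that the following hold for $\eta\le\eta_1$.
\begin{enumerate}
\item[(a)] Let $\beta:[t_0,t_1]\to\Sigma$ be a unit speed geodesic with $s(\beta(t))\ge t/4$. A pair at $\beta(t_0)$ that is $\eta$-thin at scale $t_0/8$ follows all of $\beta$ with width $t/8$. Its height at time $t$ is at most $C\eta(tt_0)^{1/2}$.
\item[(b)] Let $(x,y)$ be $\eta$-thin at scale $s(x)/8$, with $s(x)\le\rho/R$. Then a track of length at most $Cs(x)$ joins it to a pair $(x',y')$ that is $\eta/2$-thin at scale $s(x')/8$, with $s(x')\ge2s(x)$.
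\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to find $R\ge100$ such that, between times $t_0$ and $Rt_0$, the height grows by a factor of at most $R^{1/2}$ when $\eta$ and $\eps$ are small. We can then iterate, using Lemma \ref{follow} at intermediate times.

Let $t_0=1$ and $\eta,\eps\to0$. Both limits are flat, and $\beta$ becomes a segment with $|\beta(t)-p|=t$ for some point $p$. The normalized heights converge to a positive harmonic function $u$. It can be continued along every path that avoids a set $F$ of at most four points.

Fix $T\ge10$. Call a dyadic interval $[t,2t]$ exceptional if $F$ meets the annulus $\{e^{-T}t\le|\cdot-p|\le e^Tt\}$. At most $CT$ intervals are exceptional, and over each of them $u$ changes by a bounded factor. For any other interval, $u$ lifts to the universal cover of the annulus, which is conformally a strip of width $2T$. So $|\nabla\log u|\le C/(Tt)$ along the track, and $u$ changes by a factor of at most $e^{C/T}$. The total factor is at most $e^{CT}R^{C/T}$. Choose $T$, and then $R$, to make this less than $R^{1/2}$.

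For (b) put $t_0=s(x)$. In the flat limit at $x$, move along a line that makes an angle of at least $\pi/2$ with the directions to both points of $F$. After length $t-t_0$ we have $r\ge\max(2t_0-t,\,t-t_0)\ge t/3$. So for small $\eta$ and $\eps$ there is a geodesic as in (a) on $[t_0,Rt_0]$. Follow it to its end.
\end{proof}

Fix $\eta>0$ so small that $\eta\le\eta_1$ and the heights in Lemma \ref{growth}(a) are at most $\eta_0\,\omega t$, where $\omega=10^{-3}/C_0$.

\begin{lemma}\label{joint}
There is $R_1$ such that the following hold for every core $c$ with $a=r(c)\le\rho/R_1$.
\begin{enumerate}
\item[(a)] There is a pair $(x,y)$, with $d(x,c)\le R_1a$, that is $\eta$-thin at scale $s(x)/8$.
\item[(b)] Let $\beta:[a,R_1a]\to\Sigma$ be a ray with $\beta(a)=c$. Then at some point $x=\beta(t)$ one of the following occurs.
\begin{itemize}
\item[(N)] There are a pair $(x,y)$, an arc $\alpha$ from $x$ to $y$ of length at most $4t$, and a closed curve $\gamma\subset B^\Sigma_t(c)$ that has odd intersection number with $\alpha$ and on which $r<t/(10C_0)$.
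\item[(H)] There are two pairs $(x,y_\pm)$, one on each side of $x$, and arcs of length at most $4t$ from $x$ to $y_\pm$.
\end{itemize}
These pairs, called \emph{joints}, are $\eta$-thin at scale $t/8$. No point $z$ with $s(z)\ge\omega t/400$ lies strictly between the two graphs of a joint over $B^\Sigma_{\omega t}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take counterexamples with $a=1$, $R_1\to\infty$ and $\eps\to0$. The limit at $c$ has a core, so it is a classical model. The rays converge to a geodesic on which $r=t$ for all $t\ge1$.

On a helicoid, the next sheets above and below $\beta(t)$ are at bounded distance and are reached through the axis. This gives (H) for large $t$. On a catenoid or a Riemann example the geodesic runs out along an end. A neighboring end is at distance $O(\log t)$, and a fixed circle separates the two ends. This gives (N) for large $t$. Part (a) is seen in the same way. For a fixed large $t$, these properties hold in all but finitely many of the counterexamples.

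Suppose that points $z$ exist along a subsequence. The limit at $z$ is a model that does not cross the classical limit at $c$. By (Q3), a classical model crosses every plane and every other classical model. So the two limits are the same surface. The two graphs of a joint are consecutive in that surface, so $z$ converges to one of them. We obtain pairs whose heights tend to zero and whose limit is classical. The proof of Lemma \ref{follow} excludes this.
\end{proof}

\subsection{Limit sheets}

Let $\Sigma_i$ be surfaces in rescalings of $M$, or in $\R^3$, and suppose that the ambient spaces converge to $N$, which is $M$ or $\R^3$. Let $U_i\subset\Sigma_i$ be open sets of genus zero. Assume that for each compact $K\subset N$ there is $\rho>0$ such that, for large $i$, the part of $U_i$ over $K$ is $(\rho,\eps)$-controlled, with a fixed $\eps<\eps_0$. Each argument below takes place over a compact set, and $\rho$ is chosen accordingly.

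We take limits along a fixed free ultrafilter, and statements about $\Sigma_i$ are meant for almost all $i$. A sequence $x_i\in U_i$ is \emph{allowed} if it is bounded in $N$ and $d(x_i,\Sigma_i\setminus U_i)\to\infty$. Let $\Sigma_\infty$ be the set of allowed sequences with $\lim r(x_i)>0$, two sequences being identified when their intrinsic distance tends to zero.

The set $\Sigma_\infty$ is a disjoint union of connected surfaces, which we call \emph{sheets}. Each sheet is a pointed limit of the $\Sigma_i$ and has an $f$-minimal immersion $\pi$ into $N$. Two points with the same image have neighborhoods with the same image, by the maximum principle. A sheet is \emph{thin} if one of its points has the same image as some other point of $\Sigma_\infty$.

A limit of rays either ends at a core of the sheet or has $r\to0$ at its end. In the second case we call it a \emph{singular ray}. Let $F(S)\subset N$ be the set of endpoints of the singular rays of the sheet $S$.

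\begin{prop}\label{sheets}
A sheet with a singular ray is thin. If $S$ is thin, then $F(S)$ has at most two points. Moreover, $\pi$ maps $S$ into a complete embedded stable $f$-minimal surface $\Lambda(S)\subset N$, and is a covering over $\Lambda(S)\setminus F(S)$. The limit in $N$ of an allowed sequence with $r\to0$ lies on $\Lambda(S)$ for some thin sheet $S$.
\end{prop}

\begin{proof}
\emph{Step 1. Tight families.} Consider triples $(x,\nu,y)$, where $x\ne y$ are points of $\Sigma_\infty$ with the same image, $\nu$ is a unit normal, and $y_i$ lies on the side $\nu$ of the local graph at $x_i$. These triples form a surface, whose components we call \emph{families}.

The corresponding pairs in $\Sigma_i$ have heights tending to zero. So they follow any compact path in the sheet of $x$, with any small width. Hence a family projects onto a dense open subset of a component of the unit normal bundle of a sheet. By the first assertion of Lemma \ref{follow}, a thin sheet has no core with $r<\rho$. So on a thin sheet all rays from points with $r<\rho$ are singular.

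Call a family \emph{tight} if, for each of its triples, no point of $\Sigma_\infty$ lies between $x$ and $y$. Two tight families over the same component of the normal bundle have some $(x,\nu)$ in common. Therefore they coincide.

Consider a singular ray. In $\Sigma_i$ it has a joint, by Lemma \ref{joint}. Let the joint follow the ray outward. By Lemma \ref{growth}(a), the height at each fixed time $t>0$ tends to zero. So the track determines a family, and the sheet is thin.

We claim that this family is tight. Suppose that $z$ lies between $x$ and $y$ for one of its triples. Join this triple to the track by a path in the family, and then go down the track to the joint. Let the pair $(x_i,z_i)$ follow this route, with small width on the first part and with width $\omega t$ along the track. The moving point $z_i$ cannot cross the two graphs between which it starts. So by the choice of $\eta$ the pair stays thin enough to continue. It arrives between the graphs of the joint, contrary to Lemma \ref{joint}.

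\emph{Step 2. If two singular rays of $S$ with different endpoints produce the same tight family, then neither is of type} (N). Suppose that the first is of type (N), with closed curve $\gamma$. Join the two joints by a track in $\Sigma_i$ that runs out along the first ray, through the family, and in along the second ray. The two paths that make up this track, together with the two arcs of the joints, form a closed curve in $U_i$.

This curve meets $\gamma$ only on the first arc. Indeed, $r$ is too large on the first two parts of the track, and the rest of the curve has $r$ small only near the second endpoint. So two closed curves in $U_i$ have odd intersection number. This is impossible in genus zero.

\emph{Step 3. $F(S)$ has at most two points.} Suppose that it contains three points $p_1,p_2,p_3$. The sheet $S$ carries at most one tight family on each side. If some singular ray were of type (N), then two rays with two other endpoints could produce only the family on the opposite side. They would both be of type (N), contrary to Step 2. So all singular rays of $S$ are of type (H), and $S$ has a tight family on each side.

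Let $(x,\nu,y)$ belong to one of these families, and let $S'$ be the sheet of $y$. The tracks give paths in $S'$ that converge to $p_1,p_2,p_3$ with $r\to0$. So $S'$ has singular rays ending arbitrarily near each $p_l$, and all that was said about $S$ applies to $S'$.

We claim that $s(y)=s(x)$. By symmetry it suffices to exclude the case $r(x)<\rho$, $r(y)>r(x)$. In that case the triple can be continued along the ray from $x$, and from there to the points $x_t$ of its track, keeping $r\ge r(y)-r(x)$ at the second point. By uniqueness of tight triples, this second point is $y_t$. But $r(y_t)\to0$ as $t\to0$. This proves the claim.

It follows that $\tau(x,\nu)=(y,\nu)$ is defined on the whole normal bundle of $S$, is a local isometry, and preserves $s$ and the image in $N$. It can be iterated and inverted. For fixed $(x,\nu)$, the points $\tau^j(x,\nu)$, $j\in\mathbb Z$, are distinct, since each lies above the previous one. If $r(x)<\rho$, the track and the arc of a joint connect $x_i$ to $y_i$ in $\Sigma_i$ by a path of length at most $Cr(x)$.

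For small $\delta$, choose points $x_l\in S$ on the three singular rays with $r(x_l)=\delta$. Join them to a base point by three paths, forming a tripod $Y$. We can arrange that the $l$-th path avoids the balls $B_{2C\delta}(p_{l'})$ for $l'\ne l$, and that $\pi|_Y$ has finitely many double points. Choose a normal along $Y$.

For $j\ne j'$, the copies $\tau^jY$ and $\tau^{j'}Y$ can meet only over a double point. Each double point allows only one value of $j-j'$ or of $j+j'$. So for large $J$ the copies with $j=J,2J,3J$ are disjoint, and so are their approximations in $U_i$.

The ends of the $l$-th branches of these three copies are joined by a connected set $Z_l\subset U_i$ lying over $B_{2C\delta}(p_l)$. It is the union of the short paths from $\tau^jx_l$ to $\tau^{j+1}x_l$. Stop each branch where it first meets $Z_l$. The three tripods and the three sets $Z_l$ exhibit the graph $K_{3,3}$ as a minor in $U_i$. This is impossible in genus zero.

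\emph{Step 4. The surface $\Lambda(S)$.} On a thin sheet, $s\ge\min(\rho,\dist(\cdot,F(S)))$. Hence the closure of $\pi(S)$ is a lamination of $N\setminus F(S)$, and by (Q1) it extends across $F(S)$. Let $\Lambda(S)$ be the leaf containing $\pi(S)$. The lower bound for $s$ allows us to lift all paths in $\Lambda(S)\setminus F(S)$.

Let $S'$ be a sheet, possibly $S$ itself, containing a second point with the same image as a point of $S$. Then $\Lambda(S')=\Lambda(S)$. Apply Lemma \ref{multiple} to $S\cup S'$ over the normal bundle of $\Lambda(S)\setminus(F(S)\cup F(S'))$. Since points have zero capacity, $\Lambda(S)$ is stable.

\emph{Step 5. Sequences with $r\to0$.} Such a sequence has cores at intrinsic distance tending to zero. Start with the pair of Lemma \ref{joint}(a), and apply Lemma \ref{growth}(b) until $s>\rho/R$. The number of steps tends to infinity, and the lengths of the steps are bounded by a geometric series. In the limit we obtain a path of finite length in a thin sheet $S$, whose image converges to the limit of the sequence. That point lies on the complete surface $\Lambda(S)$.
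\end{proof}

If $N=\R^3$, then $\Lambda(S)$ is a plane by (Q2). A thin sheet then has no cores, so all its rays are singular and $r\ge\dist(\cdot,F(S))$. Thus \emph{a thin sheet in $\R^3$ is a flat model.}

We record a second consequence. Let $p$ be an accumulation point of a surface $\Sigma$, given by a sequence $y_j$, and suppose that the constant sequence $\Sigma_j=\Sigma$ is as above, with $y_j$ allowed. After passing to a subsequence, either $r(y_j)\to0$, or $r(y_j)$ and $d(y_j,y_{j+1})$ are bounded below. In the second case $(y_j)$ and $(y_{j+1})$ are distinct points of $\Sigma_\infty$ with the same image. In both cases,
\begin{equation}\label{accum}
p\in\Lambda(S)\quad\text{for some thin sheet }S .
\end{equation}

\subsection{All points of small scale are good}

\begin{prop}\label{good}
Let $\Sigma\subset M$ be a complete embedded $f$-minimal surface of finite genus, and let $\eps=\eps_0/3$. For each compact $K\subset M$ there is $r_K>0$ such that all points of $\Sigma\cap K$ with $r\le r_K$ are $\eps$-good.
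\end{prop}

\begin{proof}
Otherwise there are points $y_i$ over $K$ that are not $\eps$-good, with $r(y_i)\to0$. They leave every compact subset of $\Sigma$. So $B^\Sigma_1(y_i)$ has genus zero for large $i$.

Among the points of this ball that are not $\eps$-good, choose $x_i$ at which $(1-d(\cdot,y_i))/r$ is at least nine tenths of its supremum. Rescale so that $r(x_i)=1$. Then there are intrinsic balls $U_i$ about $x_i$, of genus zero and with radii tending to infinity, in which every point with $r\le1/5$ is $\eps$-good. We are in the situation of the previous subsection, with $N=\R^3$. Let $S$ be the sheet of $(x_i)$. It suffices to show that $S$ is a model, for then $x_i$ is $\eps$-good for almost all $i$.

If $S$ is thin, it is a flat model. Suppose that it is not thin. Then it is embedded and has genus zero. It has no singular rays, so all its rays end at cores. Therefore $S$ is not flat, and the limit function $r$ is the function defined by $S$ itself. By Lemma \ref{models}, its points with $r<1/5$ are $2\eps$-good.

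We may thus apply \eqref{accum} to the constant sequence $S$. Every accumulation point of $S$ lies on a plane which, outside at most two points, is locally a smooth limit of graphs contained in $S$. By Proposition \ref{halfspace} in the Appendix, $S$ is properly embedded. By (Q3), it is a classical model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Suppose that $\Sigma$ has an accumulation point. Take $N=M$ and $\Sigma_i=\Sigma$, and let $U_i$ be the complement of a compact subsurface that carries all the genus. Proposition \ref{good} provides the required control over each compact set. By \eqref{accum}, $M$ contains a complete embedded stable $f$-minimal surface. This contradicts Theorem \ref{stable}.
\end{proof}

\section{Compactness of complete $f$-minimal surfaces}\label{sec-compact}

We first need the inequality of Choi and Wang in our setting. We use the penalization of Brendle and Tsiamis \cite{BT}, but apply it to the resolvent, so that no eigenfunction has to exist.

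\begin{prop}\label{poincare}
Let $\Sigma\subset M$ be a properly embedded $f$-minimal surface. Every compactly supported Lipschitz function $\psi$ on $\Sigma$ with $\int_\Sigma\psi\,d\sigma_f=0$ satisfies
\[
\frac k2\int_\Sigma\psi^2d\sigma_f\le\int_\Sigma|\nabla\psi|^2d\sigma_f .
\]
\end{prop}

\begin{proof}
All integrals and Sobolev spaces in this proof carry the weight $e^{-f}$. Let $\mathcal H$ be the space of functions in $H^1(M)$ whose trace lies in $H^1(\Sigma)$. Let $h\in\mathcal H$ have smooth trace, and let $\alpha>0$. Let $w\in\mathcal H$ minimize
\[
\int_\Sigma\big(|\nabla w|^2+(w-h)^2\big)+\alpha\int_M|\bn w|^2 .
\]
The minimizer exists, by the Bakry-\'Emery Poincar\'e inequality on $M$ and the local trace inequality. It is $f$-harmonic off $\Sigma$, and on $\Sigma$ it satisfies
\begin{equation}\label{euler}
\Delta_fw=w-h+\alpha\mathcal N,
\end{equation}
where $\mathcal N$ is the sum of the outward normal derivatives from the two sides. If the trace of $w$ is in $H^j_{loc}$, $j\ge1$, then $\mathcal N\in H^{j-1}_{loc}$, and \eqref{euler} puts the trace in $H^{j+1}_{loc}$. So $w$ is smooth up to $\Sigma$ from each side, as in \cite{BT}.

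Because $\Sigma$ is $f$-minimal, on each side we have
\[
\tfrac12\partial_\nu|\bn w|^2=-w_\nu\Delta_fw+\langle\nabla w,\nabla w_\nu\rangle-A(\nabla w,\nabla w).
\]
The last terms cancel when the two sides are added. Multiply Bochner's formula by $\chi^2$, where $\chi\in C_c^\infty(M)$, and integrate over $M\setminus\Sigma$. This gives
\begin{align*}
k\int_M\chi^2|\bn w|^2&\le\int_M|\bn\chi|^2|\bn w|^2-2\int_\Sigma\big(\chi^2\mathcal N\Delta_fw+\chi\mathcal N\langle\nabla\chi,\nabla w\rangle\big)\\
&\le\int_M|\bn\chi|^2|\bn w|^2+\frac1{2\alpha}\int_\Sigma|\nabla\chi|^2|\nabla w|^2+2\int_\Sigma\chi^2\mathcal N(h-w).
\end{align*}
The last integral equals $\int_M\langle\bn w,\bn(\chi^2(h-w))\rangle$. Let $\chi$ run through a cutoff sequence. We obtain
\[
\|\bn w\|\le\vartheta\|\bn h\|,\qquad\vartheta=(1+k/2)^{-1}.
\]

Now let $\alpha\to0$. The functions $w$ are bounded in $\mathcal H$. A weak limit has the smooth trace $Jh$, where $J=(1-\Delta_f)^{-1}$ on $L^2(\Sigma)$, and it satisfies the same estimate.

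We may assume that $\psi\in C_c^\infty(\Sigma)$. By iteration, $J^j\psi$ has an extension to $M$ whose gradient has norm at most $C\vartheta^j$. Since $\psi$ has compact support and mean zero, the local trace and Poincar\'e inequalities give $|\int_\Sigma\psi J^j\psi|\le C\vartheta^j$ for all $j$. So the spectral measure of $\psi$ for $-\Delta_f$ is supported in $[k/2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{proper}, $\Sigma$ is properly embedded. By Theorem \ref{volume}, $V=\int_\Sigma d\sigma_f$ is finite. From a cutoff sequence choose $h$, depending only on the ambient space, such that
\[
|\bn h|^2\le\frac k8,\qquad\int h^2dm-k^{-1/2}\|\bn(h^2)\|\ge\frac12 .
\]
Then \eqref{tight} gives $\int_\Sigma h^2d\sigma_f\ge V/2$.

We now use the test functions of Yang and Yau \cite{YY}. A compact subsurface containing $\Sigma\cap\operatorname{supp}h$ embeds conformally in a closed surface of genus at most $g$. If that surface is orientable, it has a nonconstant meromorphic function $\Phi$ of degree at most $g+1$.

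If it is not orientable, we argue as in \cite{K}. Take a nonconstant meromorphic function $\phi$ of degree at most $g$ on the orientable double cover, and let $\iota$ be the deck transformation. One of $\phi+\overline{\phi\circ\iota}$ and $\sqrt{-1}(\phi-\overline{\phi\circ\iota})$ is nonconstant. After folding $\mathbb S^2$ along the real circle, it descends to a Lipschitz map $\Phi$ that is conformal almost everywhere and has multiplicity at most $2g$.

In both cases the composition of $\Phi$ with any M\"obius transformation has $\int|\nabla\Phi|^2d\sigma\le16\pi(g+1)$. By Hersch's lemma, we can choose the transformation so that $\int_\Sigma h\Phi\,d\sigma_f=0$ in $\R^3$. Apply Proposition \ref{poincare} to the three components of $h\Phi$. Since $|\Phi|=1$,
\[
\frac{kV}4\le\int_\Sigma\big(|\nabla h|^2+h^2|\nabla\Phi|^2\big)d\sigma_f\le\frac{kV}8+16\pi(g+1)\max_{\operatorname{supp}h}e^{-f}.
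\]
This is the area bound, with $C=128\pi k^{-1}\max_{\operatorname{supp}h}e^{-f}$.

So the space of complete embedded $f$-minimal surfaces of genus at most $g$ is the space of Theorem \ref{cmz} with $V=C(g+1)$. It is therefore compact.
\end{proof}

\section{Appendix A}

Here we prove the half-space theorem used in Proposition \ref{good}. The surface is not assumed to be complete.

\begin{prop}\label{halfspace}
Let $S\subset\R^3$ be a connected nonflat embedded minimal surface of genus zero. Suppose that each accumulation point of $S$ lies on a plane $P$ with the following property: outside a finite set $F_P$, every point of $P$ has a disk neighborhood in $P$ that is a smooth limit of graphs contained in $S$. Then $S$ is properly embedded.
\end{prop}

\begin{proof}
Suppose that there are such planes. They cross neither $S$ nor each other, since otherwise $S$ would cross itself. So they are parallel and disjoint from $S$. They lie in the closure of $S$, so there are at most two of them. Thus $S$ is properly embedded in $U=\{0<x_3<b\}$, where $b\le\infty$, and the planes form $\partial U$.

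Let $W$ be the union of the sets $F_P$. By (Q4), the injectivity radius of $S$ tends to zero along a sequence converging to a point $q\in\partial U\setminus W$. We may assume that $q$ lies on $P=\{x_3=0\}$. Fix $x_0\in S$ whose projection to $P$ is not in $W\cup\{q\}$.

\emph{Step 1. Barriers.} Let $\gamma\subset S$ be a smooth simple closed curve. It divides $S$ into two \emph{sides} $S^\pm$. The surface $S$ divides $U$ into two components. In the closure of each, minimize area among surfaces homologous to the pieces of $S^+$ cut out by a convex exhaustion of $U$. This is the barrier construction of Meeks and Yau \cite{MY}. Keeping the component that contains $\gamma$, we obtain connected stable surfaces $G_1,G_2$ with boundary $\gamma$, properly embedded in $U$. Each is either a side of $\gamma$ or meets $S$ only along $\gamma$.

We claim that $G_l$ is complete. A divergent path of finite length in $G_l$ converges to a point $p\in\partial U$. It cannot cross the graphs in $S$, so $p\in W$. Hence $|A|\le C/\dist(\cdot,p)$ on $G_l$ near $p$, by (Q2). By (Q1), the closure of $G_l$ extends across $p$ as a lamination, and the path lies in the leaf through $p$. By the maximum principle that leaf is contained in $\partial U$, which is absurd.

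By (Q2), each $G_l$ is therefore a closed subset of $\R^3$ disjoint from $P$. If some $G_l$ is a side of $\gamma$, that side does not accumulate on $P$. Otherwise $G_1\cup G_2$ separates $S^+$ from $S^-$ in $\R^3$, and $P$ lies in one complementary component. In both cases, \emph{exactly one side of $\gamma$ accumulates on $P$}. We call $\gamma$ \emph{essential} if $x_0$ lies in the other side.

If $\gamma$ does not bound a disk in $S$, then some $G_l$ is noncompact. For otherwise $G_1\cup G_2$ would enclose one side of $\gamma$ in a compact subset of $U$.

\emph{Step 2. There are arbitrarily short essential curves near $q$.} Graphs contained in $S$ converge to a disk of $P$ about $q$. The points at which the injectivity radius tends to zero lie in regions $\Omega_j$ between two such graphs. Each $\Omega_j$ has compact closure in $U$.

Near these points, maximize over $S\cap\Omega_j$ the distance to the boundary of a small ball divided by the injectivity radius. We get points $p_j\to q$ with injectivity radius $\ell_j\to0$, and numbers $R_j\to\infty$, such that the injectivity radius is at least $\ell_j/2$ on $S\cap\Omega_j\cap B_{R_j\ell_j}(p_j)$. There is a noncontractible simple geodesic loop of length $2\ell_j$ at $p_j$.

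So (Q5) applies after rescaling by $\ell_j$. Neither limit in (Q5) lies in a half-space. Hence, for fixed $C$ and large $j$, the ball $B_j=B_{C\ell_j}(p_j)$ lies in $\Omega_j$. Moreover, $S\cap B_j$ lies within intrinsic distance $C'\ell_j$ of $p_j$.

Let $G$ be a noncompact barrier for the loop, with its corner smoothed. By (Q2), any limit of rescalings of $G$ about $p_j$, at scales much larger than $\ell_j$, consists of planes. Take $C$ large, and start from a point of $G\cap\partial B_j$ that is joined to $\partial G$ inside $B_j$. By induction on scales, $G$ contains an annulus $E_j$ that meets each sphere $\partial B_t(p_j)$, $t\ge C\ell_j$, transversally in a curve close to a great circle. These curves are closed because $G$ is proper. If $E_j\subset S$, push it slightly off $S$.

Close up $E_j$ by a disk in $\overline{B_j}$ transverse to $S$. The result is a surface $Y_j$, closed in $\R^3$ and disjoint from $P$. As $j\to\infty$, the annuli $E_j$ converge away from $q$, with multiplicity one, to a plane through $q$ contained in $\{x_3\ge0\}$. This plane is $P$. So the vertical segment from $x_0$ to $P$ crosses $Y_j$ once, and $Y_j$ separates $x_0$ from $P$. The intersection $\Gamma=Y_j\cap S$ is a finite union of closed curves in $\overline{B_j}$.

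Choose a compact connected subsurface of $S$ containing $x_0$ and $B^S_{3C'\ell_j}(p_j)$. By Step 1, exactly one component of its complement accumulates on $P$. Let $\beta$ be an arc in the subsurface from $x_0$ to that component. A simple closed curve in the subsurface is essential exactly when it has odd intersection number with $\beta$.

Since $Y_j$ separates $x_0$ from $P$, the cycle $\Gamma$ has odd intersection number with $\beta$. Using shortest paths from $p_j$, write $\Gamma$ as a sum of loops of length at most $3C'\ell_j$. Put these in general position and split them into simple loops. One of the resulting loops, $\gamma_j$, is essential.

\emph{Step 3. The contradiction.} Fix $t$ with $x_3(x_0)<t<b$. Let $T$ be the intersection of $\{x_3\le t\}$ with the closed side of $\gamma_j$ that contains $x_0$. This side does not accumulate on $P$, so $T$ is proper in $\R^3$.

On a minimal surface, $\frac12\log(x_1^2+x_2^2)-x_3^2$ is superharmonic where $x_1^2+x_2^2\ge1$ \cite{CKMR}. So $T$ has a smooth proper function $\psi\ge0$ that is superharmonic outside a compact set. For $\delta>0$, the function $v=(t-x_3-\delta\psi)_+$ has compact support. Integration by parts gives
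\[
\int_T|\nabla v|^2d\sigma\le t\,\mathrm{Length}(\gamma_j)+O(\delta).
\]
Letting $\delta\to0$, we get $\int_T|\nabla x_3|^2d\sigma\le t\,\mathrm{Length}(\gamma_j)$, which tends to zero as $j\to\infty$. But $T$ contains a fixed disk about $x_0$ for all large $j$. So $x_3$ is constant on this disk, and $S$ is flat. This is a contradiction.
\end{proof}

\end{document}
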